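\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{{\mathbb{R}}}
\def\z{{\bf z}}
\def\bb{{\bf b}}
\def\eps{\varepsilon}
\def\HH{{\mathcal H}}
\def\MM{{\mathcal M}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Supercritical problems in simply connected domains]{Elliptic equations involving the $p$--Laplacian and a supercritical source term in simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Molle and Passaseo asked whether Poho\v{z}aev's nonexistence theorem for the $p$--Laplacian, $1<p<2$, extends from star--shaped to contractible planar domains. We prove that it does, for bounded solutions of any sign and for every supercritical exponent, when $p$ exceeds an absolute constant $p_0<2$. For the other values of $p$ we prove it for all exponents above a threshold which does not depend on the domain. As a consequence, for every $1<p<2$, the Gelfand problem with a small parameter has a unique bounded solution in any bounded simply connected planar domain.
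\end{abstract}

\maketitle

\section{Introduction}

We study Dirichlet problems with a supercritical source term, modelled on
\begin{equation}\label{model}
\left\{
\begin{array}{cc}
-\Delta_pu=|u|^{q-2}u,& \hbox{ in } \Omega,\\[2mm]
u=0, & \hbox{ on } \partial \Omega,
\end{array}
\right.
\end{equation}
where $\Omega\subset\RR^2$ is a bounded domain, $1<p<2$ and $q>p^*=\frac{2p}{2-p}$. Our goal is to exclude nontrivial solutions (see Definition \ref{def}) knowing only that $\Omega$ is simply connected or, equivalently, contractible.

In star--shaped domains of any dimension $N$, nonexistence follows from the identity of Poho\v{z}aev \cite{Po} and its quasilinear versions \cite{PS,GV,DMS}; see \cite{Me} for sign--changing solutions at the critical exponent in the plane. Brezis \cite{B} asked whether contractibility is enough. For $p=2$ and $N\ge3$ it is not. There are contractible domains carrying positive solutions at the critical exponent \cite{Da,Di}, at any given supercritical exponent \cite{Pa}, and at all large exponents at once \cite{MP0}.

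The plane appears to behave differently. Molle and Passaseo proved that \eqref{model} has only the trivial solution in thin annular sectors \cite{MP1} and in thin neighbourhoods of arcs \cite{MP2}. In \cite{MP1} they raised the following question: \emph{if $N=2$ and $1<p<2$, does Poho\v{z}aev's nonexistence result hold in all contractible domains?} Their proofs use a vector field which points outwards on $\partial\Omega$ and whose differential is close to the identity, and this restricts the shape of $\Omega$. As far as we know, the question has not been answered for any $p$ and any $q>p^*$.

Our approach has some resemblance to that of Molino Salas and Segura de Le\'on \cite{MS}. To solve a problem for the $1$--Laplacian, they regard the exponent as a parameter, prove estimates whose constants do not depend on $p$, pass to the limit, and then check that the limit is not trivial. They also obtain a Poho\v{z}aev identity with no restriction on the growth of the source. We use a limiting argument to exclude solutions. The limit is now $q\to\infty$, with estimates uniform in $p$ up to $p=2$. Since $p^*\to\infty$ as $p\to2$, this uniformity yields the sharp range $q>p^*$ for $p$ near $2$.

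Two difficulties arise. First, no energy bound is available for the solutions. We therefore take the limit in the Airy stress function, a classical device of plane elasticity, which encodes the Poho\v{z}aev identities for all vector fields. Second, the domains vary and have no regularity, so only local limits can be taken. We assemble them by counting the zeros of a quadratic differential, an idea due to Hopf \cite{H} which Lemaire \cite{Le} used for harmonic maps with constant boundary values. In our case the differential is neither holomorphic nor quasiregular. It is only close to a quasiregular map after averaging, and there may be large regions where it is smaller than the error.

\subsection{Assumptions and main results}

We deal with the problem
\begin{equation}\label{problem}
\left\{
\begin{array}{cc}
-\Delta_pu=f(u),& \hbox{ in } \Omega,\\[2mm]
u=0, & \hbox{ on } \partial \Omega,
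\end{array}
\right.\tag{$P$}
\end{equation}
where $f:\RR\to\RR$ is continuous. With $F(s)=\int_0^sf$, the hypotheses are:
\begin{enumerate}
\item[(i)] $f(s)/|s|^{p-1}\to0$ as $s\to0$;
\item[(ii)] $0\le qF(s)\le sf(s)$ for every $s\in\RR$.
\end{enumerate}
Condition (ii) is the one used in \cite{MP1}. Both hold for \eqref{model}.

\begin{theorem}\label{teo1}
For every $p_1\in(1,2)$ there exists $q_0=q_0(p_1)$ with the following property. Let $p_1\le p<2$ and assume {\rm(i)} and {\rm(ii)} for some $q>\max\{p^*,q_0\}$. Then, in every bounded simply connected domain $\Omega\subset\RR^2$, the only solution of \eqref{problem} is $u\equiv0$.

In particular, there is an absolute constant $p_0<2$ such that, for $p_0\le p<2$, this conclusion holds for every $q>p^*$.
\end{theorem}

The second assertion follows by taking $p_0\ge3/2$ with $p_0^*\ge q_0(3/2)$. It answers the question of Molle and Passaseo affirmatively for $p_0\le p<2$. For $1<p<p_0$ our answer is partial: the bounded interval $p^*<q\le q_0(p)$ is left open. The constants $p_0$ and $q_0$ come from a compactness argument and are not explicit.

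For an exponential source no value of $p$ is lost. Results of the following kind were known under geometric conditions of Poho\v{z}aev type on the domain (see \cite{Sc} for $p=2$, $N\ge3$).

\begin{theorem}\label{teo2}
For every $p\in(1,2)$ there exists $\lambda_0(p)>0$ such that, if $\Omega\subset\RR^2$ is a bounded simply connected domain and $0<\lambda<\lambda_0|\Omega|^{-p/2}$, then \eqref{problem} with $f(s)=\lambda e^s$ has exactly one solution.
\end{theorem}

Section 2 collects the known estimates we need and introduces the Airy function. Theorem \ref{teo1} is proved in Section 3. Section 4 contains the proof of Theorem \ref{teo2} and some examples about the hypotheses.

\section{Preliminaries}

We write $B_r(x)$ for an open disc, $B_r=B_r(0)$ and $B=B_1$. The symbol $|E|$ denotes Lebesgue measure and $\fint$ an average. We fix a radial mollifier $0\le\zeta\in C_c^\infty(B)$ with integral one and set $\zeta_r=r^{-2}\zeta(\cdot/r)$. The plane is identified with $\mathbb C$, and $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. Unless otherwise stated, $\Omega$ is a bounded simply connected domain.

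\begin{definition}\label{def}
A solution of \eqref{problem} is a function $u\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$ such that the field $\z=|\nabla u|^{p-2}\nabla u$ satisfies $-\dv\z=f(u)$ in $\mathcal D'(\Omega)$.
\end{definition}

\begin{remark}\label{reg}\rm
By \cite{To}, solutions belong to $C^1(\Omega)\cap W^{2,p}_{\rm loc}(\Omega)$. Hence their critical values form a null set, by the Morse--Sard theorem for $W^{2,1}$ functions in the plane \cite{BKK}. Moreover, every circle centred at a point of $\partial\Omega$ meets $\RR^2\setminus\Omega$, because $\Omega$ is simply connected. So, for each exponent in $(1,2]$, the complement satisfies the capacity density condition with a constant independent of $\Omega$. By the Wiener type estimate of \cite{GZ} (see also \cite[Chapter 4]{MZ}), $u\in C(\overline\Omega)$ and $u=0$ on $\partial\Omega$.
\end{remark}

Let $v>0$ be a $C^1$ function with $-\Delta_pv\ge0$. Testing with $\varphi^pv^{1-p}$ gives
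\begin{equation}\label{log}
\int\varphi^p|\nabla\log v|^p\le\Big(\frac p{p-1}\Big)^p\int|\nabla\varphi|^p
\end{equation}
for every test function $\varphi\ge0$. If $v$ is defined in $B$ and $\frac{19}{10}\le p\le2$, the weak Harnack inequality \cite{Tr} gives
\begin{equation}\label{harnack}
\|v\|_{L^4(B_r)}\le C_r\inf_{B_{1/2}}v,\qquad r<1.
\end{equation}
Here $C_r$ does not depend on $p$, since Moser's iteration can be run with the embedding $W^{1,p}\hookrightarrow L^{6p}$, whose constant is uniform in this range.

For a real function $\Phi$ and $0\le c<1$ we define
\[
\HH\Phi=-4\partial^2\Phi=\Phi_{22}-\Phi_{11}+2i\Phi_{12},\qquad
\MM_c\Phi=\Delta\Phi+c\,|\HH\Phi|.
\]
If $\lambda_1\le\lambda_2$ are the eigenvalues of $D^2\Phi$, then $|\HH\Phi|=\lambda_2-\lambda_1$ and $\MM_c\Phi=(1-c)\lambda_1+(1+c)\lambda_2$. The operator $\MM_c$ is the maximum of the uniformly elliptic linear operators $\Delta+c\,{\rm Re}(\omega\HH)$, $|\omega|=1$.

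We use the following results. In (E1)--(E3) the constants are uniform as long as $c$ stays away from $1$.
\begin{enumerate}
\item[(E1)] If $\Phi\in C^2$ and $\MM_c\Phi\ge0$ in $B_{2r}(x)$, then $\sup_{B_r(x)}\Phi\le C\fint_{B_{2r}(x)}\Phi^+$ (\cite[Theorem 9.20]{GT}).
\item[(E2)] A continuous viscosity solution of $\MM_c\Psi=0$ in $B$ belongs to $C^{2,\alpha}_{\rm loc}(B)$, and $\|\Psi\|_{C^{2,\alpha}(B_{3/4})}\le C\|\Psi\|_{L^1(B_{7/8})}$ (\cite[Theorems 4.8 and 6.6]{CC}).
\item[(E3)] Let $r<r'$ and let $\psi$ be continuous, with $|\psi|\le a$ and $\MM_c\psi\ge-a$ in $B_{r'}$ in the viscosity sense. The set of points of $B_r$ at which $\psi$ is not touched from above by a paraboloid with Hessian $tI$ has measure at most $C_{r,r'}(a/t)^\delta$, for some $\delta>0$ (\cite{Li}, \cite[Lemma 7.8]{CC}).
\item[(E4)] Let $D$ be a bounded simply connected domain, $x_0\in\partial D$, and $A$ a measurable uniformly elliptic symmetric matrix field. If $\phi\in H_0^1(D)\cap L^\infty(D)$ solves $\dv(A\nabla\phi+\bb)=0$ in $D\cap B_r(x_0)$, then in this set
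\[
|\phi(x)|\le C\big(|x-x_0|/r\big)^\beta\big(\|\phi\|_\infty+r\|\bb\|_\infty\big).
\]
The constants $C,\beta>0$ depend only on the ellipticity (\cite{GZ,MZ}, with the capacity density condition of Remark \ref{reg}).
\end{enumerate}

The next lemma is the form of the Poho\v{z}aev identity that we need.

\begin{lemma}\label{airy}
If $u$ solves \eqref{problem}, there exists $\Phi_0\in C^2(\Omega)$ such that
\[
D^2\Phi_0=\Big(F(u)+\frac{p-1}p|\nabla u|^p\Big)I-\z\otimes\nabla u .
\]
\end{lemma}

\begin{proof}
By Remark \ref{reg}, we may test with $X\cdot\nabla u$, where $X\in C_c^\infty(\Omega;\RR^2)$. Integrating by parts we obtain $\int_\Omega S:DX=0$, with
\[
S=\z\otimes\nabla u+\Big(F(u)-\frac1p|\nabla u|^p\Big)I .
\]
So $S$ is continuous, symmetric and divergence free. Its cofactor matrix $({\rm tr}\,S)I-S$ is then symmetric with curl free rows. As $\Omega$ is simply connected, it is a Hessian.
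\end{proof}

The equation $\MM_c\Psi=0$ will be our limit problem.

\begin{lemma}\label{qr}
Let $\Psi\in C^{2,\alpha}$ solve $\MM_c\Psi=0$ in a disc and let $h=\HH\Psi$. In $\{h\ne0\}$ the function $h$ is smooth and $|\bar\partial h|\le c|\partial h|$. Moreover, either $h\equiv0$ or the zeros of $h$ are isolated.
\end{lemma}

\begin{proof}
The operator is smooth at Hessians with distinct eigenvalues, so Schauder theory applies in $\{h\ne0\}$. There we have $\bar\partial h=-\partial\Delta\Psi=c\,\partial|h|$. Thus $|\bar\partial h|\le\frac c2(|\partial h|+|\bar\partial h|)$, and the inequality follows.

Set $\mu=\bar\partial h/\partial h$ where $h\neq0$ and $\partial h\ne0$, and $\mu=0$ elsewhere. Let $\chi$ be a quasiconformal homeomorphism with Beltrami coefficient $\mu$. By Sto\"\i low's factorization \cite[Chapter 5]{AIM}, the continuous function $h\circ\chi^{-1}$ is holomorphic outside its zero set. By Rad\'o's theorem it is holomorphic everywhere.
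\end{proof}

\section{Proof of Theorem \ref{teo1}}

We fix $p_1\in(1,2)$ and consider $p_1\le p<2$. Constants may depend on $p_1$, but not on $p$. We write
\[
c_p=\frac{2-p}p=\frac2{p^*}.
\]

\subsection{Reduction to a level set}

Given a bounded domain $D$, let $d(x)={\rm dist}(x,\partial D)$ and $B^x=B_{d(x)/2}(x)$. To a positive $v\in C^1(D)$ with $-\Delta_pv\ge0$ we associate the locally Lipschitz functions
\[
U(x)=\exp\fint_{B^x}\log v,\qquad w=(U/d)^p .
\]
From \eqref{log}, Poincar\'e's inequality and $|\nabla d|\le1$ we get
\begin{gather}
\fint_{B^x}|\log v-\log U(x)|\le C,\label{U1}\\
d(x)|\nabla\log U(x)|\le2d(x)\fint_{B^x}|\nabla\log v|\le C\quad\hbox{ a.e.}\label{U2}
\end{gather}

\begin{definition}\label{conf}
Let $0<\eps\le c_p$. A $(p,\eps)$--configuration is a triple $(D,v,\Phi)$ with the following properties, where $\z=|\nabla v|^{p-2}\nabla v$.
\begin{enumerate}
\item[(a)] $D$ is the interior of a $C^1$ Jordan curve and $v\in C^1(\overline D)$. In $D$ we have $v>0$ and $-\Delta_pv\ge0$. On $\partial D$ we have $v=0$ and $\nabla v\ne0$.
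\item[(b)] $\Phi\in C^2(D)$ has bounded Hessian, $\MM_{c_p}\Phi\ge0$, and
\[
\HH\Phi=|\nabla v|^{p-2}(\partial_1v-i\partial_2v)^2 .
\]
In particular, $|\HH\Phi|=|\nabla v|^p$.
\item[(c)] $\MM_{c_p-\eps}\Phi\le-\eps\dv(v\z)+\eps\,U^{p-1}d^{-p}v$ in $\mathcal D'(D)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{none}
There exists $\eps_0=\eps_0(p_1)>0$ such that there is no $(p,\eps)$--configuration with $p_1\le p<2$ and $\eps\le\eps_0$.
\end{proposition}

We postpone the proof and define
\[
q_0=2/\eps_0,\qquad \bar q=\max\{p^*,q_0\}.
\]

\begin{proposition}\label{bound}
Let $q>\bar q$ and $L=3q/(q-\bar q)$. There exists $\gamma=\gamma(p_1)>0$ with the following property. Assume that, for some $T>0$, the inequalities in {\rm(ii)} hold for $|s|\ge T$ and
\begin{equation}\label{small}
M:=\max_{|s|\le LT}|f(s)|\le\frac{\gamma}{\bar q}\,T^{p-1}|\Omega|^{-p/2}.
\end{equation}
Then every solution of \eqref{problem} satisfies $\|u\|_\infty\le3T$.
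\end{proposition}

Under hypothesis (i), condition \eqref{small} holds for all small $T$. So Theorem \ref{teo1} follows from Proposition \ref{bound} by letting $T\to0$.

\begin{proof}[Proof of Proposition \ref{bound}]
Suppose $\|u\|_\infty>3T$. We shall construct a $(p,\eps)$--configuration with $\eps=2/\bar q=\min\{c_p,\eps_0\}$.

Apply the weak type maximal inequality to the image under $|u|$ of Lebesgue measure on $\Omega$. Together with Remark \ref{reg}, it provides $t\in(2T,3T)$ such that $\pm t$ are regular values of $u$ and
\begin{equation}\label{level}
|\{t\le|u|\le t+\ell\}|\le C|\Omega|\,\ell/T\qquad\hbox{ for all }\ell>0 .
\end{equation}
The set $\{|u|=t\}$ is nonempty and compact in $\Omega$, so it consists of finitely many disjoint $C^1$ Jordan curves. Let $D$ be the interior of an innermost one. Since $\Omega$ is simply connected, $\overline D\subset\Omega$. Replacing $u$ by $-u$ and $f(s)$ by $-f(-s)$ if necessary, we have $u=t$ on $\partial D$. Then either $|u|<t$ in $D$ or $u>t$ in $D$.

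Assume the first alternative. Where $u\ge T$ we have $f(u)(u-t)\le0$, and elsewhere $t-u\ge T$. Testing with $u-t$ in $D$ and using Poincar\'e's inequality, we get
\[
\int_D|\nabla u|^p\le MT^{1-p}\int_D|u-t|^p\le MT^{1-p}|\Omega|^{p/2}\int_D|\nabla u|^p .
\]
This is impossible if $\gamma\le1$. Hence $v=u-t$ is positive in $D$ and, as $f\ge0$ on $[T,\infty)$, property (a) holds.

Let $\Phi=\Phi_0-F(t)|x|^2/2$, with $\Phi_0$ as in Lemma \ref{airy}. Then $\HH\Phi$ has the required form and
\[
\MM_{c_p}\Phi=\Delta\Phi+c_p|\nabla v|^p=2\big(F(u)-F(t)\big)\ge0,
\]
which gives (b).

We turn to (c). Where $u\ge LT$ we have $v\ge(1-3/L)u=\bar qu/q$, and so $\eps vf(u)\ge2F(u)\ge2(F(u)-F(t))$. Where $u\le LT$ we have $F(u)-F(t)\le Mv$. In both cases
\[
\MM_{c_p}\Phi\le\eps vf(u)+2Mv=\eps|\nabla v|^p-\eps\dv(v\z)+2Mv .
\]
It remains to check that $2M\le\eps U^{p-1}d^{-p}$. By \eqref{U1}, $v\le CU(x)$ on at least half of $B^x$. Thus \eqref{level} yields $U\ge Td^2/(C|\Omega|)$. Since $d^2\le|\Omega|$ and $p<2$,
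\[
U^{p-1}d^{-p}\ge C^{-1}T^{p-1}|\Omega|^{1-p}d^{p-2}\ge C^{-1}T^{p-1}|\Omega|^{-p/2}.
\]
So (c) follows from \eqref{small} if $\gamma$ is small. This contradicts Proposition \ref{none}.
\end{proof}

\subsection{Uniform estimates and passage to the limit}

We begin the proof of Proposition \ref{none} with a compactness lemma.

\begin{lemma}\label{compact}
Let $\Phi_n\in C^2(B)$ be bounded in $L^1_{\rm loc}(B)$ and let $0\le c_n'\le c_n$ both converge to $c<1$. Assume that
\[
\MM_{c_n}\Phi_n\ge0,\qquad \MM_{c_n'}\Phi_n\le\dv\bb_n+e_n,
\]
where $\bb_n,e_n\to0$ in $L^1_{\rm loc}(B)$. Then a subsequence converges in $L^1_{\rm loc}(B)$ to a solution $\Psi\in C^{2,\alpha}_{\rm loc}(B)$ of $\MM_c\Psi=0$, and along it $D^2\Phi_n\to D^2\Psi$ locally in measure.
\end{lemma}

\begin{proof}
Fix $r<1$. The logarithmic potential $N_n$ which solves $\Delta N_n=\dv(\bb_n1_{B_r})+e_n1_{B_r}$ tends to $0$ in $L^1(B)$, and $\Phi_n-N_n$ is superharmonic in $B_r$. A sequence of superharmonic functions which is bounded in $L^1_{\rm loc}$ is precompact in $L^1_{\rm loc}$. Hence a subsequence of $\Phi_n$ converges in $L^1_{\rm loc}(B)$ to a superharmonic function $\Psi$, which we take lower semicontinuous. By (E1), $\Psi$ is locally bounded above. Passing to the limit in the linear inequalities, we find
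\begin{equation}\label{super}
\Delta\Psi+c\,{\rm Re}(\omega\HH\Psi)\le0\quad\hbox{ in }\mathcal D'(B),\qquad|\omega|=1 .
\end{equation}

Let $\Psi^*(x)=\limsup_{n\to\infty,\,y\to x}\Phi_n(y)$. This upper semicontinuous function satisfies $\MM_c\Psi^*\ge0$ in the viscosity sense. We have $\Psi\le\Psi^*$ almost everywhere and then, taking averages, everywhere. Conversely, (E1) applied to $\Phi_n-\Psi(x)$ gives
\[
\Psi^*(x)-\Psi(x)\le C\fint_{B_\rho(x)}(\Psi-\Psi(x))^+\le C\fint_{B_\rho(x)}(\Psi-\Psi(x))^-,
\]
where the last step is the mean value inequality. The right hand side tends to $0$ with $\rho$, by lower semicontinuity. Therefore $\Psi=\Psi^*$ is continuous. By \eqref{super} its mollifications are supersolutions. So $\Psi$ is a viscosity solution and (E2) applies.

Now let $\psi_n=\Phi_n-\Psi$ and $r<r'<1$. By subadditivity, $\MM_{c_n}\psi_n\ge-|c_n-c||\HH\Psi|$. Since $\Psi^*=\Psi$ and $\psi_n\to0$ in $L^1_{\rm loc}$, there exist $a_n\to0^+$ such that, in $B_{r'}$,
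\[
\psi_n\le a_n,\qquad\MM_{c_n}\psi_n\ge-a_n,\qquad|\{\psi_n\le-a_n\}|\to0 .
\]
Given $t>0$, we apply (E3) to $\max\{\psi_n,-a_n\}$. It follows that $D^2\psi_n\le tI$ in $B_r$ outside a set whose measure tends to zero. At such points the inequality $\MM_{c_n}\psi_n\ge-a_n$ gives $D^2\psi_n\ge-C(t+a_n)I$. As $t$ is arbitrary, the lemma is proved.
\end{proof}

Suppose from now on that Proposition \ref{none} is false. Then there are $(p_n,\eps_n)$--configurations $(D_n,v_n,\Phi_n)$ with $\eps_n\to0$ and $p_n\to p_\infty\in[p_1,2]$. We fix this sequence and set $c=(2-p_\infty)/p_\infty\in[0,1)$.

Definition \ref{conf} is invariant under the transformations
\[
v\mapsto m^{-1}v(x_0+\rho\,\cdot),\qquad\Phi\mapsto m^{-p}\rho^{p-2}\Phi(x_0+\rho\,\cdot),\qquad m,\rho>0,
\]
which multiply both $D^2\Phi$ and $w$ by $(\rho/m)^p$. It is also invariant under adding affine functions to $\Phi$. Given points $x_n\in D_n$, we may therefore normalize so that
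\[
x_n=0,\qquad d_n(0)=U_n(0)=w_n(0)=1 .
\]
We call the result the \emph{blow--up at} $x_n$ and keep the same notation for it. Then $B\subset D_n$. By \eqref{U2}, $U_n$ and $w_n$ are locally bounded in $B$, uniformly in $n$. By \eqref{log}, $\log v_n$ is bounded in $W^{1,p_1}_{\rm loc}(B)$, since its mean over $B_{1/2}$ is zero.

\begin{lemma}\label{blow}
There exists $C_0$, independent of the points $x_n$, such that every blow--up has a subsequence along which, after subtracting affine functions from $\Phi_n$,
\[
\Phi_n\to\Psi\ \hbox{ in }L^1_{\rm loc}(B),\qquad|\nabla v_n|^{p_n}\to|\HH\Psi|\ \hbox{ locally in measure},
\]
where $\MM_c\Psi=0$ in $B$ and $\|\Psi\|_{C^{2,\alpha}(B_{3/4})}\le C_0$.
\end{lemma}

\begin{proof}
With $\ell$ ranging over affine functions, define
\[
E_n(x)=\frac1{d_n(x)^2}\min_\ell\fint_{B^x}|\Phi_n-\ell|+(c_{p_n}-\eps_n)\fint_{B^x}|\nabla v_n|^{p_n}
\]
and $K_n=\max\{1,\sup_{D_n}E_n/w_n\}$. The number $K_n$ is invariant under the above transformations. It is finite, because $E_n$ is bounded and, by (a), $\inf v_n/d_n>0$.

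\emph{Step 1: compactness of $\Phi_n/K_n$.} Consider any blow--up and let $r<1$. On each disc $B^x$ with $x\in B_r$, the function $\Phi_n$ lies within $C_rK_n$ of an affine function in the $L^1$ norm. We subtract the affine function corresponding to $x=0$ and compare the others along chains of overlapping discs. It follows that $\Phi_n/K_n$ is bounded in $L^1_{\rm loc}(B)$. We claim that
\begin{equation}\label{flux}
\int_{B_r}\big(v_n+v_n|\z_n|\big)\le C_rK_n\qquad\hbox{ for large }n.
\end{equation}
If $p_\infty<2$, then $c_{p_n}-\eps_n\to c>0$, and so $\int_{B_r}|\nabla v_n|^{p_n}\le C_rK_n$. Since $v_n\le C_r$ on half of $B_r$, Poincar\'e's inequality gives $\int_{B_r}v_n^{p_n}\le C_rK_n$. Then \eqref{flux} follows from Young's inequality. If $p_\infty=2$, we use
\[
v_n|\z_n|=v_n^{p_n}|\nabla\log v_n|^{p_n-1}\le1+v_n^4+|\nabla\log v_n|^{p_n}
\]
together with \eqref{log}, \eqref{harnack} and $\inf_{B_{1/2}}v_n\le U_n(0)=1$.

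By \eqref{flux} and $\eps_n\to0$, properties (b) and (c) allow us to apply Lemma \ref{compact} to $\Phi_n/K_n$. Let $\Psi$ be the limit of a subsequence.

\emph{Step 2: $K_n$ is bounded.} Otherwise $K_n\to\infty$ along a subsequence, and we blow up at points where $E_n\ge K_nw_n/2$. Thus $E_n(0)\ge K_n/2$. The functions $|\nabla v_n|=v_n|\nabla\log v_n|$ are locally bounded in measure. Hence $|\HH\Phi_n|/K_n\to0$ locally in measure, and $\HH\Psi=0$. Since $\MM_c\Psi=0$, the function $\Psi$ is affine.

Consequently, the first term of $E_n(0)$ is $o(K_n)$. So is the second one, because (c) and \eqref{flux} give, for $0\le\varphi\in C_c^\infty(B)$,
\[
\frac{c_{p_n}-\eps_n}{K_n}\int_B\varphi|\nabla v_n|^{p_n}\le-\int_B\frac{\Phi_n}{K_n}\Delta\varphi+o(1)\to0 .
\]
This is a contradiction. The lemma now follows from Step 1 and (E2).
\end{proof}

\subsection{A degree inequality}

Quasiregular maps have nonnegative degree. We need this property for maps which are only almost quasiregular, and about which nothing is known where they are small. In this subsection $D$ is any bounded simply connected domain. We first show that $\log d$ is within a bounded distance of a supersolution.

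\begin{lemma}\label{potential}
Let $A$ be a measurable uniformly elliptic symmetric matrix field on $D$. There exist $\eta_0,\Lambda_0>0$, depending only on the ellipticity, with the following property. If $|\bb|\le\eta_0/d$ and $V\Subset D$ is open, there exists $s\in H^1(V)$ such that
\[
\dv(A\nabla s+\bb)\le0\quad\hbox{ and }\quad|s-\log d|\le\Lambda_0\qquad\hbox{ in }V .
\]
\end{lemma}

\begin{proof}
With $C,\beta$ as in (E4), fix an integer $m\ge2$ such that $Ce^{(1-m)\beta}\le\frac14$, and let $\eta_0=e^{-m}$. For $k\in\mathbb Z$ set
\[
S_k=\{e^k\le d<e^{k+1}\},\qquad G_k=\{x\in D:d<e^{k+m}\}.
\]
Let $\phi_k\in H_0^1(D)$ be the solution of
\[
\dv(A\nabla\phi_k+\bb1_{S_k})=0\ \hbox{ in }G_k,\qquad\phi_k-\min\{1,e^{-k-m}d\}\in H_0^1(G_k).
\]
It is bounded and equals $1$ in $D\setminus G_k$. Applying (E4) with $r=e^{k+m}$ at a nearest boundary point, we get
\begin{equation}\label{decay}
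|\phi_k|\le C(e^{-k-m}d)^\beta(\|\phi_k\|_\infty+1)\qquad\hbox{ in }G_k .
\end{equation}

Let $a=\max\{1,\frac14(\|\phi_k\|_\infty+1)\}$. By \eqref{decay}, the functions $(\pm\phi_k-a)^+\in H^1_0(G_k)$ vanish in $\{d<e^{k+1}\}\supset S_k$. Using them as test functions we find $\|\phi_k\|_\infty\le a$. Hence $\|\phi_k\|_\infty\le1$, and $|\phi_k|\le\frac12$ in $S_k$.

Next, given $0\le\varphi\in C_c^\infty(D)$ and $j\ge2$, we test with $\varphi\min\{1,j(1-\phi_k)\}$. This gives
\[
\int_D\min\{1,j(1-\phi_k)\}\,(A\nabla\phi_k+\bb1_{S_k})\cdot\nabla\varphi
=j\int_{\{\phi_k>1-1/j\}}\varphi\,A\nabla\phi_k\cdot\nabla\phi_k\ge0 .
\]
Letting $j\to\infty$, we obtain $\dv(A\nabla\phi_k+\bb1_{S_k})\le0$ in all of $D$.

Choose $k_0$ such that $d>e^{k_0}$ in $V$, and put $s=k_0+\sum_{k\ge k_0}\phi_k$. The sum is finite, since $\phi_k=0$ when $e^k>\max d$. Adding the inequalities above, $\dv(A\nabla s+\bb)\le0$ in $V$. On $V\cap S_j$ the terms with $k\le j-m$ equal $1$, and by \eqref{decay} the sum of the absolute values of the others is bounded by a constant. Therefore $|s-\log d|\le\Lambda_0$.
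\end{proof}

\begin{lemma}\label{degree}
For every $c\in[0,1)$ there exist $\eta,\Lambda>0$, depending only on $c$, with the following property. Let $V\Subset D$ be open, let $1\le p\le2$, and let $Q:D\to\mathbb C$ and $W:D\to(0,\infty)$ be locally Lipschitz. Assume that
\begin{enumerate}
\item $|\nabla\log W|\le\eta/d$ a.e. in $V$;
\item $|Q|\ge(W/d)^p$ on $\partial V$;
\item $|\bar\partial Q|\le c|\partial Q|+\eta|Q|/d$ a.e. in $G=V\cap\{|Q|>e^{-\Lambda}(W/d)^p\}$.
\end{enumerate}
Then the Brouwer degree satisfies $\deg(Q,V,0)\ge0$.
\end{lemma}

\begin{proof}
Where $Q\ne0$, let $\vartheta$ be a local determination of $\arg Q$ and let $J=(\partial_2\vartheta,-\partial_1\vartheta)$. This field is well defined and divergence free. If $\psi\in H^1(V)$ vanishes near $\partial V$ and equals $1$ near the zeros of $Q$, then
\begin{equation}\label{formula}
2\pi\deg(Q,V,0)=-\int_VJ\cdot\nabla\psi .
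\end{equation}
Indeed, the integral does not depend on $\psi$, and when $\psi$ is a function of $|Q|$ this is the usual integral formula for the degree.

In $G$ we can write $\bar\partial Q=\mu\,\partial Q+\xi Q$, with measurable coefficients $|\mu|\le c$ and $|\xi|\le\eta/d$. Regard $Y=\nabla\log|Q|$ and $J$ as complex numbers. Then $2\bar\partial Q/Q=Y-J$ and $2\partial Q/Q=\overline{Y+J}$. The real linear map $Ry=\mu\bar y$ is symmetric with eigenvalues $\pm|\mu|$, and the equation becomes $(I+R)J=(I-R)Y-2\xi$. Hence
\[
J=A\nabla\log|Q|+\bb_0\quad\hbox{ in }G,
\]
where $A=(I+R)^{-1}(I-R)$ is symmetric with eigenvalues in $[\frac{1-c}{1+c},\frac{1+c}{1-c}]$, and $|\bb_0|\le2\eta/((1-c)d)$. Set $A=I$ outside $G$ and
\[
\bb=-\big(A\nabla\log W+\bb_0/p\big)1_G .
\]
If $\eta$ is small, depending only on $c$, then $|\bb|\le\eta_0/d$. Let $s$ be given by Lemma \ref{potential} and put $g=\log|Q|-p\log W+ps$. Then
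\[
J=A\nabla g-p(A\nabla s+\bb)\ \hbox{ in }G,\qquad
\big|g-\log\big(|Q|(d/W)^p\big)\big|\le2\Lambda_0 .
\]

Take $\Lambda=4\Lambda_0+3$ and $\psi=\min\{1,(-g-2\Lambda_0-1)^+\}$. By (2), $\psi$ vanishes near $\partial V$. By the choice of $\Lambda$, it equals $1$ near $V\setminus G$. Moreover $\nabla\psi=-\nabla g$ wherever $\nabla\psi\ne0$. So \eqref{formula} gives
\[
2\pi\deg(Q,V,0)=\int_VA\nabla\psi\cdot\nabla\psi+p\int_V(A\nabla s+\bb)\cdot\nabla\psi\ge0 .\qedhere
\]
\end{proof}

\subsection{Nonexistence of configurations}

\begin{proof}[Proof of Proposition \ref{none}]
We return to the sequence $(D_n,v_n,\Phi_n)$ and the number $c$ fixed before Lemma \ref{blow}. For a small $\kappa\in(0,\frac18)$, chosen below, we define
\[
Q_n(x)=\big(\HH\Phi_n*\zeta_{\kappa d_n(x)}\big)(x),\qquad x\in D_n .
\]
This function is locally Lipschitz and scales like $w_n$. We compute its degree in two ways.

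\emph{Step 1: choice of the constants.} Let $\eta,\Lambda$ be as in Lemma \ref{degree}. By \eqref{U2}, there exists $C_1\ge1$ such that $U_n^{p_n}$ and $w_n$ vary by a factor at most $C_1$ on each closed disc with centre $x$ and radius $d_n(x)/4$. Consider the class
\[
\mathcal K=\big\{\HH\Psi:\ \MM_c\Psi=0\hbox{ in }B_{3/4},\ \|\Psi\|_{C^{2,\alpha}(B_{3/4})}\le C_0\big\},
\]
which is compact for uniform convergence. By Lemma \ref{blow}, every blow--up has a subsequence with a limit $h=\HH\Psi\in\mathcal K$. Along it, as functions of $(x,r)$,
\begin{equation}\label{C1}
\HH\Phi_n*\zeta_r\to h*\zeta_r\qquad\hbox{ in }C^1\big(\overline B_{1/4}\times[\kappa/2,2\kappa]\big).
\end{equation}

Suppose that this limit satisfies $|h|\le\tau<\frac12$ in $B_{1/2}$. The part of $B_{1/2}$ where $v_n<\tau^{1/4}$ or $|\nabla v_n|^{p_n}>2\tau$ has measure at most $C/|\log\tau|+o(1)$, by \eqref{U1} and Lemma \ref{blow}. In the rest of $B_{1/2}$ we have $|\nabla\log v_n|\le2\tau^{1/4}$. Since $\nabla\log v_n$ is bounded in $L^{p_1}(B_{1/2})$, we can fix $\tau$ so small that
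\begin{equation}\label{tau}
\sup_{B_{1/2}}|h|\le\tau\quad\Longrightarrow\quad\limsup_{n\to\infty}\ 2\fint_{B_{1/2}}|\nabla\log v_n|<\eta .
\end{equation}
Next, there exists $\theta\in(0,\frac12)$ such that, for $h\in\mathcal K$,
\begin{equation}\label{theta}
\min_{|x|=r}|h|\le(C_1+1)\theta\ \hbox{ for all }r\le\tfrac14\quad\Longrightarrow\quad\sup_{B_{1/2}}|h|\le\tau .
\end{equation}
Otherwise, compactness would give a nonzero element of $\mathcal K$ with a zero on each of these circles, against Lemma \ref{qr}. We set $\sigma=\theta e^{-\Lambda}/C_1$.

If $h\in\mathcal K$ and $|h(0)|\ge\sigma/2$, then $|h|\ge\sigma/4$ in a disc about $0$ which does not depend on $h$. In a smaller disc, Schauder estimates bound the $C^2$ norm of $h$ uniformly. So we can fix $\kappa$ such that every $h\in\mathcal K$ satisfies
\begin{equation}\label{k1}
|h*\zeta_r-h|\le\sigma/2\quad\hbox{ in }\overline B_{1/4},\qquad r\le2\kappa,
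\end{equation}
and, whenever $|h(0)|\ge\sigma/2$,
\begin{equation}\label{k2}
|\nabla(h*\zeta_r)(0)-\nabla h(0)|+|\partial_r(h*\zeta_r)(0)|\le\eta\sigma/4\qquad\hbox{ at }r=\kappa .
\end{equation}

\emph{Step 2: the total degree.} By (a) and (b), $Q_n$ extends continuously to $\overline{D_n}$. On $\partial D_n$ it equals $|\nabla v_n|^{p_n}\bar\nu^{\,2}$, where $\nu$ is the outer unit normal. The normal of a Jordan curve turns exactly once, and so
\begin{equation}\label{total}
\deg(Q_n,D_n,0)=-2 .
\end{equation}
For fixed $n$, as $x\to\partial D_n$, Jensen's inequality gives
\[
U_n(x)\le\fint_{B^x}v_n\le\big(|\nabla v_n(x)|+o(1)\big)d_n(x).
\]
Thus $w_n\le(1+o(1))|Q_n|$, and the open set $\{|Q_n|<\theta w_n\}$ has compact closure in $D_n$. Finitely many of its components $V$ cover the zeros of $Q_n$, and $|Q_n|=\theta w_n$ on each $\partial V$. To contradict \eqref{total} it is enough to prove that, for large $n$, every component satisfies $\deg(Q_n,V,0)\ge0$.

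We call $V$ \emph{small} if $V\subset B_{d_n(x)/4}(x)$ for some $x\in V$, and \emph{large} otherwise.

\emph{Step 3: for large $n$,}
\begin{equation}\label{belt}
|\bar\partial Q_n|\le c|\partial Q_n|+\eta|Q_n|/d_n\qquad\hbox{ a.e. in }\{|Q_n|>\sigma w_n\}.
\end{equation}
If not, along a subsequence we blow up at points of this set where $d_n$ is differentiable and the inequality fails. By \eqref{C1} and \eqref{k1}, the limit satisfies $|h(0)|\ge\sigma/2$. The chain rule, \eqref{C1} and \eqref{k2} give $\limsup|\nabla Q_n(0)-\nabla h(0)|\le\eta\sigma/4$. By Lemma \ref{qr}, $|\bar\partial h(0)|\le c|\partial h(0)|$. Since $|Q_n(0)|>\sigma$, inequality \eqref{belt} holds at $0$ for large $n$, a contradiction.

\emph{Step 4: for large $n$,}
\begin{equation}\label{flat}
|\nabla\log U_n|\le\eta/d_n\qquad\hbox{ a.e. in every large component.}
\end{equation}
If not, by \eqref{U2} there is a blow--up at points of large components for which $2\fint_{B_{1/2}}|\nabla\log v_n|>\eta$. The component containing $0$ is connected and is not contained in $B_{1/4}$. So each circle $|x|=r\le\frac14$ contains a point where $|Q_n|<\theta w_n\le C_1\theta$. By \eqref{C1} and \eqref{k1}, the limit $h$ satisfies the hypothesis of \eqref{theta}. Then \eqref{tau} gives a contradiction.

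\emph{Step 5: conclusion.} Fix $n$ so large that \eqref{belt} and \eqref{flat} hold, and let $V$ be a component. If $V$ is large, take $W=\theta^{1/p_n}U_n$. If $V$ is small, take the constant $W=\theta^{1/p_n}\inf_VU_n$. In both cases hypothesis (1) of Lemma \ref{degree} holds, and
\[
\theta w_n/C_1\le(W/d_n)^{p_n}\le\theta w_n\qquad\hbox{ in }\overline V .
\]
The second inequality gives hypothesis (2). The first one shows that $G\subset\{|Q_n|>\sigma w_n\}$, so (3) follows from \eqref{belt}. Therefore $\deg(Q_n,V,0)\ge0$ for every $V$, which contradicts \eqref{total}.
\end{proof}

This completes the proof of Theorem \ref{teo1}.

\section{The Gelfand problem and some examples}

\begin{proof}[Proof of Theorem \ref{teo2}]
Solutions are nonnegative, so we may redefine $f(s)=\lambda(2-e^{-s})$ for $s<0$. Take $p_1=p$ and $q=\bar q+1$. The inequalities in (ii) hold for $|s|\ge T$, with $T$ depending only on $p$. If $\lambda|\Omega|^{p/2}$ is small, Proposition \ref{bound} shows that every solution satisfies $u\le3T$.

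Recall the standard estimate
\[
\|u\|_\infty^{p-1}\le C(p)|\Omega|^{p/2}\|\Delta_pu\|_\infty,\qquad u\in W_0^{1,p}(\Omega).
\]
After decreasing $\lambda_0$, it shows that $0\le-\Delta_pu\le\lambda e^{3T+1}$ implies $0\le u\le(p-1)/2$. So all solutions obey this bound. So does the increasing sequence defined by $u_0=0$ and $-\Delta_pu_{k+1}=\lambda e^{u_k}$, whose limit is a solution.

Let $u$ and $\tilde u$ be two solutions and write $\|u-\tilde u\|_\infty=(p-1)a$, so that $0\le a\le\frac12$. Then $-\Delta_pu\le-\Delta_p(e^a\tilde u)$, and the comparison principle gives $u\le e^a\tilde u$. In the same way $\tilde u\le e^au$. Hence $a\le(e^a-1)/2$, which forces $a=0$.
\end{proof}

We finish with some known examples which show the role of the hypotheses.

\begin{example}\rm
For $p<q<p^*$, problem \eqref{model} has a positive solution in every bounded domain, by the Mountain Pass Theorem. Thus the threshold $p^*$ in the second part of Theorem \ref{teo1} cannot be lowered. In an annulus, the same argument applied to radial functions gives a solution for every $q>p$. So simple connectedness cannot be dropped.
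\end{example}

\begin{example}\rm
Let $p=2$ and $\Omega=B$. For every $b>0$, the function
\[
u(x)=2\log\frac{1+b}{1+b|x|^2}\qquad\hbox{ solves }\qquad-\Delta u=\frac{8b}{(1+b)^2}\,e^u .
\]
Each $\lambda\in(0,2)$ corresponds to two values of $b$. Hence Theorem \ref{teo2} fails for $p=2$.
\end{example}

\begin{example}\rm
Let $p=1$ and $\Omega=B_R$. As observed in \cite[Section 4]{MS}, for every $q>1$ the pair
\[
u\equiv(2/R)^{1/(q-1)},\qquad\z(x)=-x/R
\]
solves \eqref{model}, with the boundary condition understood in the weak sense of that paper. With this notion of solution, Theorem \ref{teo1} has no counterpart for $p=1$.
\end{example}

\end{document}
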